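\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\sA}{\mathsf A}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\be}{\beta}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ric}{Ric}

\title{On rational curves and the smallest cone angle}
\author{Claude}
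\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a simple normal crossing divisor on a projective manifold $X$ of dimension $n\ge2$, with $-K_X-D$ big. We prove that every cone angle of a K\"ahler--Einstein edge metric along $D$ is larger than $2\pi/n^2$. The constant is optimal, and $-K_X-D$ is not assumed to be nef. The main tool is a form of bend and break that uses rational curves through two general points. We also find the optimal constant for vertical boundary components of fibered asymptotically log Fano pairs. In dimension two we determine all the admissible angles for the pairs in the non-existence theorem of Cheltsov and Rubinstein.
\end{abstract}

\maketitle

\section{Motivation and results}

Cheltsov and Rubinstein discovered that bigness of $-K_X-D$ obstructs K\"ahler--Einstein metrics with a small cone angle along $D$. The purpose of this article is to find out exactly how far the obstruction extends. There is a sharp answer that depends only on the dimension. For their surfaces there is also an exact answer for each pair.

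\subsection{KEE metrics with small angle}

Throughout, $X$ is a complex projective manifold of dimension $n\ge 2$, and $D=\sum_{i=1}^mD_i\neq0$ is a reduced simple normal crossing (snc) divisor. For $\be\in(0,1]^m$ put
\[
N:=-K_X-D,\qquad \Delta_\be:=\sum(1-\be_i)D_i,\qquad L_\be:=-K_X-\Delta_\be=N+\sum\be_iD_i .
\]
A K\"ahler--Einstein edge (KEE) metric on $(X,D,\be)$ is a metric in a K\"ahler class of $X$ that is Einstein on $X\setminus D$ and has cone angle $2\pi\be_i$ along $D_i$. In this article $N$ is always pseudoeffective. So if such a metric exists, its Einstein constant is positive and $L_\be$ is ample.

Following \cite{CR1}, we call $(X,D)$ \emph{asymptotically log Fano} (ALF) if $L_\be$ is ample for a sequence of $\be$ tending to $0$. Then $N$ is nef. By the Basepoint-free Theorem, $N\sim\eta^*H$ for a morphism with connected fibers
\[
\eta\colon X\to Z
\]
onto a normal variety and an ample Cartier divisor $H$ on $Z$.

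The main theorem of \cite{CR2} concerns ALF pairs with $n=2$, $m=1$ and $N$ big. It says that they carry no KEE metric when $\be$ is sufficiently small \cite[Theorem 1.6]{CR2}. Fujita \cite{F1} extended this to all dimensions, for equal rational angles. In both results the threshold depends on the pair. The converse statement, conjectured in \cite{CR1}, is false in general \cite{FLSZZ}, and we do not study it here.

\begin{problem}\label{problem}
Suppose that $-K_X-D$ is big. How small can the angles of a KEE metric be?
\end{problem}

\subsection{The optimal angle}

The best earlier bound known to us is due to Loginov and Zhou. The proof of their boundedness theorem \cite[Lemma 3.3, Theorem 3.4]{LoZ} gives $\be_i\ge 1/(2(n+1)^2)$ when $N$ is ample, and it applies equally when $N$ is nef and big. Our main result solves Problem \ref{problem}.

\begin{theorem}\label{main}
Suppose that $-K_X-D$ is big. If $(X,D,\be)$ admits a KEE metric, then
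\[
\be_i>\frac1{n^2}\qquad\text{for every } i .
\]
For each $n\ge2$ the constant $1/n^2$ is optimal.
\end{theorem}

The pair need not be ALF, and a single small angle is already an obstruction. The constant is approached by the Fermat hypersurface of degree $n$ in $\PP^n$, whose range of angles is known \cite{LS,ZZ}. Neither hypothesis can be removed. A smooth anticanonical divisor on a Fano manifold carries all small angles \cite{JMR}, and the singular surface $\PP(1,1,a)$ carries the angle $2\pi/a$ along its curve at infinity.

Theorem \ref{main} extends the boundedness theorem of \cite{LoZ} from ample to big $N$.

\begin{corollary}\label{bounded}
In each dimension, the pairs $(X,D)$ with $-K_X-D$ big that admit a KEE metric for some $\be$ form a log bounded family.
\end{corollary}

For ALF pairs there is a sharp obstruction even when $N$ is not big.

\begin{theorem}\label{vertical}
Suppose that $(X,D)$ is ALF, and put $d=\dim Z$. If $(X,D,\be)$ admits a KEE metric, then
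\[
\be_i>\frac1{nd}\qquad\text{whenever }\eta(D_i)\ne Z .
\]
The constant is optimal for all $n\ge 2$ and $1\le d\le n$.
\end{theorem}

\subsection{All angles in dimension two}\label{intro-surfaces}

Let $(S,C)$ be an ALF surface with $C$ smooth and irreducible and $(K_S+C)^2\ne0$. By \cite[Theorems 1.4 and 2.1]{CR1}, $S$ is the blow-up of a surface $S_0$ at $r\ge0$ distinct points of a smooth rational curve $C_0$, and $C$ is the proper transform of $C_0$. The curve $C_0$ is a conic or a line in $\PP^2$, the diagonal in $\PP^1\times\PP^1$, a section of square $1$ in $\FF_1$, or a section of square $-k$ in $\FF_k$ with $k\ge0$.

Let $b_r$, $q_r$ and $b'$ be the smallest positive roots of
\[
3\be^2+(4-r)\be^3=\tfrac14,\qquad 3\be^2+(2-r)\be^3=1,\qquad 3\be^3+3\be^2-3\be=1,
\]
respectively.

\begin{theorem}\label{surfaces}
Let $(S,C)$ be as above and let $\be\in(0,1)$. Then $(S,C,\be)$ admits a KEE metric if and only if it appears in the following table.
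\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
(S_0,C_0)& r&\text{angles}\\ \hline
(\PP^2,\text{conic})&0,3,4,5,6& b_r<\be<1\\
(\PP^2,\text{conic})&2& b_2<\be<b'\\
(\PP^2,\text{conic})&7& b_7<\be<2/3\\
(\PP^1\times\PP^1,\text{diagonal})&0,2,3& q_r<\be<1\\
(\FF_1,\text{section of square }1)&0&\be=\sqrt3-1
\end{array}
\]
\end{theorem}

For instance, $b_0=1/4$, $b_2\approx0.266$, $b_7\approx0.361$, $b'\approx0.793$ and $q_0=1/2$. The answer does not depend on the position of the points. The cases with $r=0$ were known; see \cite{LS,F3,RZ} and \cite[Example 2.8]{CR2}.

\subsection{Bend and break and non-existence}

As in \cite{CR2,F1,LoZ}, we destabilize along a component of $D$, and as in \cite{LoZ} we do so by bounding its pseudoeffective threshold from below. When $N$ is nef, vanishing theorems give such a bound. When $N$ is only big we use rational curves instead.

Jovinelly, Lehmann and Riedl \cite{JLR1} showed that the optimal constant in the bend and break theorem of Miyaoka and Mori \cite{MM} is $n+1$. This alone does not give the constant $1/n^2$. We show that $n+1$ can be lowered to $n$ unless two general points are joined by a short rational chain (Theorem \ref{BB}). Related results, including a characterization of $\PP^n$ by lengths of extremal rays, are in \cite{FJLR,JLR2}.

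\subsection{Organization}

In \S\ref{sec:prelim} we collect valuative criteria in a form that allows irrational angles. The bend and break theorem is proved in \S\ref{sec:BB}. The inequalities in Theorems \ref{main} and \ref{vertical}, and Corollary \ref{bounded}, are proved in \S\ref{sec:proof}. Theorem \ref{surfaces} is proved in \S\ref{sec:surfaces}. The examples in \S\ref{sec:examples} show that the constants are optimal.

\section{Preliminaries}\label{sec:prelim}

\subsection{Valuative criteria}

Let $(Y,\Delta)$ be a projective klt pair of dimension $n$, where $\Delta$ is an effective $\RR$-divisor and $L=-K_Y-\Delta$ is semiample and big. For a prime divisor $E$ over $Y$, let $\sA(E)$ be its log discrepancy, and put
\[
\sT(E)=\sup\{t:\vol(L-tE)>0\},\qquad \sS(E)=\frac1{L^n}\int_0^{\sT(E)}\vol(L-tE)\,dt .
\]
Let $\delta(Y,\Delta)=\inf_E \sA(E)/\sS(E)$. Let $\delta_p$ be the same infimum over those $E$ whose center contains the point $p$. A log Fano pair is K-semistable precisely when $\delta\ge1$.

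A KE metric on $(Y,\Delta)$ is a positive current $\omega\in c_1(L)$ with bounded potentials that solves $\Ric\omega=\omega+[\Delta]$. For $(X,\Delta_\be)$ with $L_\be$ ample these are the KEE metrics \cite{JMR,GP}.

\begin{theorem}[Darvas--Zhang {\cite[Theorems 1.2, 1.5 and \S5]{DZ}}]\label{DZ}
Suppose that $Y$ is smooth.
\begin{itemize}
\item[(i)] If $\delta(Y,\Delta)>1$, then $(Y,\Delta)$ has a KE metric.
\item[(ii)] If $(Y,\Delta)$ has a KE metric, then $\delta(Y,\Delta)\ge1$. If the metric is unique, then $\delta(Y,\Delta)>1$.
\end{itemize}
\end{theorem}

Suppose that $D$ is smooth and irreducible, that $\be<1$, and that a KEE metric exists. Then $\Aut_0(X,D)$ is the complexification of the connected isometry group $K$ \cite[Theorem 1.12]{CR1}. In particular it is reductive. By \cite{Be},
\begin{equation}\label{unique}
\text{the KEE metrics in $c_1(L_\be)$ form a single orbit }\Aut_0(X,D)/K .
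\end{equation}

The next lemma is standard.

\begin{lemma}\label{ST}
Suppose that $Y$ is smooth and $L$ is ample. Then $\sS(E)\ge \sT(E)/(n+1)$. If equality holds for a prime divisor $E\subset Y$, then $L\equiv \sT(E)E$.
\end{lemma}

\begin{proof}
Write $T=\sT(E)$. Since $L-TE$ is pseudoeffective, $\vol(L-tE)\ge(1-t/T)^nL^n$ for $0\le t\le T$. Integration gives the inequality. If equality holds, then $(L-tE)^n=(1-t/T)^nL^n$ for small $t$. Hence $L^{n-1}.(L-TE)=L^{n-2}.(L-TE)^2=0$, and the Hodge index theorem applies.
\end{proof}

\subsection{Finite groups acting on surfaces}

In the rest of this section $C$ is a smooth irreducible curve on a smooth projective surface $S$, $\be\in(0,1)$, and $L=L_\be$ is ample. The perturbation in the next proof is in the spirit of \cite{ZhZ}.

\begin{lemma}\label{group}
Let $G\subset\Aut(S,C)$ be a finite group.
\begin{itemize}
\item[(i)] Suppose there is $\epsilon>0$ such that $\sA(E)\ge(1+\epsilon)\sS(E)$ for all $G$-invariant prime divisors $E$ over $S$ and all rational angles near $\be$. Then $(S,C,\be)$ admits a KEE metric.
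\item[(ii)] Suppose that $(S,C,\be)$ admits a KEE metric, and that no nonzero holomorphic vector field tangent to $C$ is $G$-invariant. Then $\sA(E)>\sS(E)$ for every $G$-invariant irreducible curve $E\subset S$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(Y,\Delta_Y)$ be the quotient of $(S,\Delta_\be)$ by $G$. Let $(\tilde Y,\tilde\Delta)$ be its crepant pull-back to the minimal resolution, so that $\tilde\Delta\ge0$. The two pairs have the same $\delta$. The KE metrics on $(\tilde Y,\tilde\Delta)$ correspond to the $G$-invariant KEE metrics on $S$.

(i) We use three facts about log Fano pairs with rational coefficients. K-semistability can be tested on $G$-invariant divisors \cite{Zh}. It descends to finite quotients \cite[Corollary 1.7]{F2}. Finally, $\sT\ge\frac32\sS$ on surfaces \cite[Proposition 2.1]{F2}.

We may assume that $\epsilon<1/2$ is rational. Put $t=\epsilon/2$, and work first at a rational angle near $\be$. The pair is K-semistable, so $\sT\le3\sS\le3\sA$. Let $B\sim_\QQ L$ be effective and $G$-invariant. Adding $tB$ to the boundary gives a klt log Fano pair polarized by $(1-t)L$. For invariant $E$ we have
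\[
\sA(E)-t\ord_EB\ge(1+\epsilon-3t)\sS(E)=(1-t)\sS(E).
\]
So the new pair is K-semistable, and so is its quotient. Letting $B$ vary, we find for every prime divisor $F$ over $Y$ that
\[
\sA(F)\ge t\,\sT(F)+(1-t)\sS(F)\ge(1+\epsilon/4)\sS(F).
\]
For fixed $F$ both ends are continuous in the angle. Thus $\delta(Y,\Delta_Y)>1$ at $\be$ itself, and Theorem \ref{DZ} (i) applies.

(ii) By \eqref{unique} and the conjugacy of maximal compact subgroups, $G$ fixes some KEE metric. The polar decomposition at this metric identifies $\Aut_0(S,C)/K$ equivariantly with the Lie algebra of $K$. So the invariant metric is unique, and $\delta(Y,\Delta_Y)>1$ by Theorem \ref{DZ} (ii). The ratio $\sA/\sS$ is the same for $E$ and for its image in $Y$.
\end{proof}

\subsection{Flags on surfaces}

Let $R\subset S$ be a smooth irreducible curve. For $0\le t<\sT(R)$ let $L-tR=P_t+Q_t$ be the Zariski decomposition, with $P_t$ nef. The curve $R$ is not a component of $Q_t$. Put $\rho(t)=P_t.R$. Then $d\mu=2\rho(t)\,dt/L^2$ is a probability measure, and $\sS(R)=\int t\,d\mu$. For $p\in R$ put
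\[
\sS(R;p)=\int\Big(\tfrac12\rho(t)+(Q_t.R)_p\Big)\,d\mu .
\]
Suppose that $\be$ is rational, and that $R=C$ or $p\notin C$. The estimate of Abban and Zhuang \cite{AZ} (see also \cite[\S1.7]{book}) reads
\begin{equation}\label{AZ}
\delta_p\ge\min\Big\{\frac{\sA(R)}{\sS(R)},\ \frac1{\sS(R;p)}\Big\}.
\end{equation}

The function $\rho$ is continuous and piecewise linear. Its slope is $-(R^\perp)^2$, where $R^\perp$ is the projection of $R$ orthogonal to the components of $Q_t$. These components span a negative definite space. Therefore
\begin{equation}\label{slope}
\rho'(t)\le-(R+\Gamma)^2\quad\text{for every divisor $\Gamma$, possibly zero, supported on }Q_t .
\end{equation}

\section{Bend and break through two points}\label{sec:BB}

A \emph{rational chain} is a nonempty connected union of finitely many rational curves. Its degree is the sum of the degrees of its components.

\begin{theorem}\label{BB}
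Let $L$ be an ample $\RR$-divisor on $X$, and let $\ell_1,\ell_2>0$. Suppose that every rational chain through a very general point has $L$-degree at least $\ell_1$. Suppose also that every rational chain through a very general pair of points has $L$-degree at least $\ell_2$. Then $K_X+\lambda L$ is pseudoeffective for
\[
\lambda=\max\Big\{\frac n{\ell_1},\ \frac{n+1}{\ell_2}\Big\}.
\]
\end{theorem}

The case $\ell_1=\ell_2$ follows from \cite{JLR1}. We have no control on rational curves that avoid general points. So we break off curves in such a way that what remains still passes through general points, and argue by induction on the degree.

\subsection{Base points}

In this subsection and the next, $X\subset\PP^M$ is an $n$-dimensional projective variety over an algebraically closed field of any characteristic, and $L=\cO_X(1)$. Let $B$ be a smooth projective curve of genus $g$.

Let $\mathcal Q_e$ be the Quot scheme of pairs $(\cL,s)$ up to isomorphism, where $\cL$ is a line bundle of degree $e$ on $B$ and $0\ne s\in H^0(B,\cL)^{M+1}$. It is projective, and its fibers over $\mathrm{Pic}^e(B)$ are projective spaces. It contains the space $\Hom_e(B,X)$ of maps of degree $e$ as a locally closed subset. Each $s$ has a base divisor, of some degree $b\le e$. Removing it gives a morphism $s'\colon B\to\PP^M$ of degree $e-b$. We recall why base points produce rational curves.

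\begin{lemma}\label{bubble}
Let $W\subset\Hom_e(B,X)\times B$ be locally closed, and let $(s,p)$ lie in its closure in $\mathcal Q_e\times B$. Suppose that $p$ is a base point of $s$ of multiplicity $\mu>0$. Then $s'(p)$ lies on a rational chain in $X$ of degree at most $\mu$. If $f(q)=x$ for all $(f,q)\in W$, then the chain can be chosen to contain $x$ as well.
\end{lemma}

\begin{proof}
Choose a smooth pointed curve $(T,0)$ mapping to the closure, with $0$ going to $(s,p)$ and $T\setminus0$ going into $W$. It gives a line bundle $\cL$ on $T\times B$ and a rational map $T\times B\dashrightarrow X$. This map is undefined only at the base points of $s$ on $0\times B$. Resolve it by point blow-ups $\pi\colon\Sigma\to T\times B$. We get $\phi\colon\Sigma\to X$ with $\phi^*L=\pi^*\cL(-F)$, where $F$ is exceptional.

Let $F_p$ and $\Gamma$ be the parts of $F$ and of the fiber $\Sigma_0$ that lie over $(0,p)$. Let $\tilde B$ be the proper transform of $0\times B$. Since $F_p.\Sigma_0=0$,
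\[
\phi^*L.\Gamma=-F_p.\Gamma=F_p.\tilde B=\mu .
\]
So $\phi(\Gamma)$ is a rational chain of degree at most $\mu$. It contains $s'(p)$, because $\Gamma$ meets $\tilde B$. The marked points give a section of $\Sigma\to T$ that meets $\Gamma$. Under the last hypothesis, $\phi$ contracts this section to $x$.
\end{proof}

\subsection{Dimensions of families of maps}

Assume that there are dense open sets $U\subset X$ and $\Omega\subset X\times X$ such that
\begin{equation}\label{hyp}
\begin{aligned}
&\text{rational chains meeting $U$ have degree at least $\ell_1$, and}\\
&\text{rational chains containing a pair in $\Omega$ have degree at least $\ell_2$.}
\end{aligned}
\end{equation}
By a \emph{family of degree $e$} we mean an irreducible locally closed subset $\cM\subset\Hom_e(B,X)$ with a member whose image meets $U$. Put $k=\lfloor e/\ell_1\rfloor+1$.

Let $q_1,\dots,q_k\in B$ be distinct, and let $x_1,\dots,x_k\in U$. Let $s\in\mathcal Q_e$ be a limit of maps to $X$ that send $q_j$ to $x_j$ for all $j$. By Lemma \ref{bubble}, each $q_j$ that is a base point of $s$ has multiplicity at least $\ell_1$. Since $k\ell_1>e$,
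\begin{equation}\label{survive}
\text{some $q_j$ is not a base point of $s$, and for this $j$ we have $s'(q_j)=x_j$.}
\end{equation}
The next lemma is the count of \cite{JLR1}, applied inside a proper subset of $X$.

\begin{lemma}\label{small}
If all members of a family $\cM$ of degree $e$ map into a closed subset $V\subsetneq X$, then $\dim\cM<g+nk$.
\end{lemma}

\begin{proof}
Choose $f\in\cM$ and distinct points $q_1,\dots,q_k$ with $x_j:=f(q_j)\in U$. Fixing $f^*L$ and the values at the $q_j$ imposes at most $g+(n-1)k$ conditions. If $\dim\cM\ge g+nk$, this leaves a subset of dimension at least $k$. It lies in the projective space of those $s\in H^0(f^*L)^{M+1}$ for which each $s(q_j)$ belongs to the line $x_j$. In this space each condition $s(q_j)=0$ defines a hyperplane. The closure of our subset meets the intersection of these $k$ hyperplanes, which contradicts \eqref{survive}.
\end{proof}

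\begin{proposition}\label{dimension}
Every family $\cM$ of degree $e$ satisfies $\dim\cM\le\lambda e+g+2n$.
\end{proposition}

\begin{proof}
Take a counterexample with $e$ minimal. Then $e>0$. Since $nk\le\lambda e+n$, we have $\dim\cM\ge g+nk+n+1$.

\smallskip
\emph{Step 1: maps through a general point.} By Lemma \ref{small}, the evaluation $\cM\times B\to X$ is dominant. Choose $x\in U$ in its image such that
\[
V:=\{y\in X:(x,y)\notin\Omega\}
\]
is a proper subset of $X$. Put $U'=U\setminus V$. Let $I$ be an irreducible component of $\{(f,p)\in\cM\times B: f(p)=x\}$. Then
\[
\dim I\ge\dim\cM+1-n\ge g+nk+2 .
\]
The projection $I\to\cM$ has finite fibers. So by Lemma \ref{small} there is $(f,p_0)\in I$ with $f(B)\not\subset V$. Choose distinct points $q_1,\dots,q_k$ with $f(q_j)\in U'$.

\smallskip
\emph{Step 2: breaking.} Let $\bar I$ be the closure of $I$ in $\mathcal Q_e\times B$. On $\bar I$ the vector $s(p)$ belongs to the fixed line $x$. So it is a section of a line bundle, and it does not vanish on $I$. Every component of its zero locus therefore has dimension $\dim I-1$.

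Fixing $p$, the line bundle, and the values at the $q_j$ imposes at most $1+g+nk$ conditions. Hence these data are constant along some curve in $I$ through $(f,p_0)$. The closure of this curve lies in a projective space in which $s(p_0)=0$ defines a hyperplane. So it contains a point $(s_0,p_0)$ of the zero locus. By \eqref{survive}, some $q_j$ is not a base point of $s_0$ and has $s_0'(q_j)\in U'$. This is an open condition on $s_0$.

We obtain an irreducible locally closed set $J\subset\bar I$ with
\[
\dim J\ge\dim\cM-n,
\]
such that for all $(s,p)\in J$ the point $p$ is a base point of $s$ and $s'(B)$ meets $U'$.

\smallskip
\emph{Step 3: removing the base points.} For $1\le b\le e$ consider the morphism
\[
B^b\times\Hom_{e-b}(B,X)\to\mathcal Q_e\times B
\]
that sends $(z_1,\dots,z_b,h)$ to $(s,z_1)$, where $s$ has base divisor $\sum z_i$ and $s'=h$. These morphisms have finite fibers, and their images cover $J$. So for some $b$ the preimage of $J$ has an irreducible component $\tilde J$ of dimension $\dim J$.

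Let $\cM'$ be the closure of the image of $\tilde J$ in $\Hom_{e-b}(B,X)$. It is a family of degree $e-b$. Put $\nu=\dim\tilde J-\dim\cM'$. We claim that
\begin{equation}\label{cost}
\lambda b\ge n+\nu .
\end{equation}

Let $\Phi\subset B^b$ be a $\nu$-dimensional component of the fiber of $\tilde J$ over a general $h\in\cM'$. Choose $\nu$ of the coordinates $z_i$ that define a dominant map $\Phi\to B^\nu$. If $z_1$ is not constant on $\Phi$, include it among them. At a general point of $\Phi$ the chosen coordinates are distinct general points of $B$, so $h$ maps them into $U'$. By Lemma \ref{bubble}, each has multiplicity at least $\ell_1$ in $\sum z_i$.

Suppose that $z_1$ is constant on $\Phi$. Then it is a further base point, and its chain contains $x\in U$. So $b\ge(\nu+1)\ell_1$, and $\lambda b\ge n(\nu+1)\ge n+\nu$.

Suppose that $z_1$ is not constant. Then $\nu\ge1$, and the chain at $z_1$ contains the pair $(x,h(z_1))\in\Omega$. So $b\ge\ell_2+(\nu-1)\ell_1$, and $\lambda b\ge n+1+n(\nu-1)\ge n+\nu$. This proves \eqref{cost}.

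It follows that $\dim\cM'\ge\dim\cM-n-\nu>\lambda(e-b)+g+2n$. This contradicts the minimality of $e$.
\end{proof}

\subsection{Proof of Theorem \ref{BB}}

The hypotheses are preserved if we add a small ample class to $L$, and the pseudoeffective cone is closed. So we may assume that $L$ is rational. After scaling, we may assume that it is very ample.

Spread out $(X,L)$ over a finitely generated subring of $\mathbb C$. Rational chains of bounded degree are parametrized by a scheme of finite type over this ring. Hence the points on chains of degree less than $\ell_1$ form a constructible set, and so do the pairs on chains of degree less than $\ell_2$. By hypothesis neither set is dense. We obtain dense open sets $U$ and $\Omega$ for which \eqref{hyp} holds, both on $X$ and on its general reductions to positive characteristic.

Let $f\colon B\to X$ be the normalization of a curve $\Gamma$ that meets $U$. Enlarge the ring so that $f$ is defined over it, and pass to a general reduction, of characteristic $p$. Compose $f$ with the $j$-th power of Frobenius. The source still has genus $g$. By deformation theory \cite[II.1]{Ko}, the new map lies in a family of dimension at least $-p^jK_X.\Gamma+n(1-g)$. Proposition \ref{dimension} gives
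\[
-p^jK_X.\Gamma+n(1-g)\le\lambda p^jL.\Gamma+g+2n .
\]
Letting $j\to\infty$, we get $(K_X+\lambda L).\Gamma\ge0$. Thus $K_X+\lambda L$ is nonnegative on every covering family of curves. By \cite{BDPP} it is pseudoeffective. \qed

\section{Proof of the lower bounds}\label{sec:proof}

\subsection{Proof of the inequality in Theorem \ref{main}}

Let $b=\be_1$ be the smallest of the $\be_i$. Suppose that a KEE metric exists and that $b\le1/n^2$. Then $L=L_\be$ is ample.

Let $\Gamma$ be an irreducible curve through a very general point. Since $N$ is big and Cartier, $N.\Gamma\ge1$. Also $D_i.\Gamma\ge0$ for all $i$. Hence $L.\Gamma\ge1$, and more precisely
\[
L.\Gamma\ge N.\Gamma+bD.\Gamma=(1-b)N.\Gamma-bK_X.\Gamma .
\]
A rational curve through a very general pair of points is very free, so its anticanonical degree is at least $n+1$ \cite[II.3]{Ko}. Its $L$-degree is therefore at least $1+nb$. A chain that contains the two points on different components has degree at least $2>1+nb$.

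So Theorem \ref{BB} applies with $\ell_1=1$ and $\ell_2=1+nb$. Because $b\le1/n^2$, we have $\lambda=(n+1)/(1+nb)$. Now
\[
K_X+\lambda L=(\lambda-1)L-\Delta_\be,\qquad \lambda-1=\frac{1-b}{b+1/n}.
\]
We conclude that
\begin{equation}\label{psef}
L-\Big(b+\frac1n\Big)\Big(D_1+\sum_{i\ge2}\frac{1-\be_i}{1-b}D_i\Big)\quad\text{is pseudoeffective.}
\end{equation}
By Theorem \ref{DZ} (ii) and Lemma \ref{ST},
\[
b=\sA(D_1)\ge\sS(D_1)\ge\frac{\sT(D_1)}{n+1}\ge\frac{b+1/n}{n+1}\ge b .
\]

Equality must hold throughout. Thus $b=1/n^2$, and $L\equiv(b+1/n)D_1$ by Lemma \ref{ST}. By \eqref{psef}, $\be_i=1$ for $i\ge2$. So $-K_X\equiv(1+1/n)D_1$, which is $n+1$ times the ample Cartier divisor $-K_X-D_1$. By the Kobayashi--Ochiai theorem \cite{KO}, $X=\PP^n$, and $D_1$ is a smooth hypersurface of degree $n$.

If $n\ge3$, then $\Aut(X,D_1)$ is finite. So the metric is unique by \eqref{unique}, and Theorem \ref{DZ} (ii) contradicts $\sA(D_1)=\sS(D_1)$. If $n=2$, the same contradiction comes from Lemma \ref{group} (ii), applied to $\mathfrak S_3\subset\mathrm{PGL}_2=\Aut(X,D_1)$. \qed

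\subsection{Proof of Corollary \ref{bounded}}

By Theorem \ref{main}, the log Fano pair $(X,\Delta_\be)$ is $1/n^2$-log canonical. By Birkar's theorem \cite{Bi}, $X$ lies in a bounded family. Choose very ample divisors $A$ with $A^n$ and $-K_X.A^{n-1}$ bounded. Since $N$ is big, $D.A^{n-1}<-K_X.A^{n-1}$ is bounded too. \qed

\subsection{Proof of the inequality in Theorem \ref{vertical}}

Here $N$ is nef, and we adapt the argument of \cite[Lemma 3.3]{LoZ}. Suppose that $\eta(D_1)\ne Z$. Then $\mathcal I=\eta_*\cO_X(-D_1)$ is a nonzero ideal sheaf on $Z$. For $j\ge0$,
\[
jN-D_1\sim K_X+(D-D_1)+(j+1)\eta^*H .
\]
By the vanishing theorem of Koll\'ar, Ambro and Fujino \cite[Theorem 6.3]{Fn}, the sheaf $\eta_*\cO_X(K_X+D')\otimes A$ has no higher cohomology when $D'$ is reduced snc and $A$ is ample. Hence
\[
h^0(X,jN-D_1)=\chi(Z,\mathcal I(jH))\qquad\text{for all }j\ge0 .
\]
The right side is a polynomial in $j$ of degree $d$, and it vanishes at $j=0$. So it is nonzero for some $1\le j\le d$. Thus $N-D_1/d$ is pseudoeffective, and $\sT(D_1)\ge\be_1+1/d$.

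Suppose that a KEE metric exists with $\be_1\le1/(nd)$. Then
\[
\be_1\ge\sS(D_1)\ge\frac{\sT(D_1)}{n+1}\ge\frac{\be_1+1/d}{n+1}\ge\be_1 .
\]
By Lemma \ref{ST}, $D_1$ is ample. So $N$ is big and $d=n$, which contradicts Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{surfaces}}\label{sec:surfaces}

We use the notation of \S\ref{intro-surfaces}. Let $\pi\colon S\to S_0$ be the blow-up, with exceptional curves $E_1,\dots,E_r$. Put $a=C_0^2$ and $c=C^2=a-r$. The divisor $N_0=-K_{S_0}-C_0$ is ample, $N=\pi^*N_0$, and $N.C=2$. By the Nakai--Moishezon criterion, $L=N+\be C$ is ample if and only if
\begin{equation}\label{ample}
2+c\be>0 .
\end{equation}
We assume this from now on.

\subsection{Necessity}

Let $\tau$ be the pseudoeffective threshold of $C_0$ with respect to $N_0$, and put $\kappa=3\tau^2-a\tau^3$. The values are as follows.
\[
\begin{array}{c|ccccc}
C_0&\text{conic}&\text{diagonal}&\text{square $1$ in }\FF_1&\text{line}&\text{square $-k$ in }\FF_k\\ \hline
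a&4&2&1&1&-k\\
\tau&1/2&1&1&2&1\\
\kappa&1/4&1&2&4&3+k
\end{array}
\]
In every case $N_0-\tau C_0$ is nef. Take $R=C$ and put $s=\be-t$, so that $L-tC=N+sC$. Then
\begin{equation}\label{zariski}
\begin{aligned}
\rho&=2+cs, & Q_t&=0 &&\text{for } 0\le s\le\be,\\
\rho&=2+as, & Q_t&=|s|\textstyle\sum E_i &&\text{for } {-\tau}<s\le0 .
\end{aligned}
\end{equation}
It follows that
\begin{equation}\label{futaki}
\sA(C)-\sS(C)=\frac2{L^2}\int_{-\tau}^\be s\rho\,ds=\frac{2}{3L^2}\big(3\be^2+c\be^3-\kappa\big).
\end{equation}

Suppose that a KEE metric exists, so that \eqref{futaki} is nonnegative. The function $3\be^2+c\be^3$ is increasing on the range \eqref{ample}. It is less than $3+c$ if $c\ge-2$, and less than $4/c^2$ if $c\le-2$. This excludes the last two columns. It also forces $r\le7$, $r\le3$ and $r\le1$ in the first three columns, respectively.

If $r=1$, then $\Aut_0(S,C)$ is a Borel subgroup of $\mathrm{PGL}_2$ or of $\mathrm{GL}_2$. It is not reductive, so this case does not occur. For $\FF_1$ with $r=0$, every angle other than $\sqrt3-1$ is excluded in \cite[Example 2.8]{CR2}. A metric with that angle is constructed in \cite{RZ}.

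There remain the conic and the diagonal, with $r\neq 1$. In both cases $\Aut_0(S_0,C_0)=\mathrm{PGL}_2$. If $r\le3$, let $G\cong\mathfrak S_3$ be generated by $z\mapsto e^{2\pi i/3}z$ and $z\mapsto1/z$. We place the blown-up points at $0,\infty$ if $r=2$, and at the cube roots of unity if $r=3$. If $r\ge4$, let $G$ be trivial.

In all cases $G$ acts on $(S,C)$ and fixes no nonzero vector field tangent to $C$. By Lemma \ref{group} (ii), \eqref{futaki} is positive. This means $\be>b_r$ for the conic and $\be>q_r$ for the diagonal. For the conic with $r=7$, \eqref{ample} says $\be<2/3$. In the other remaining cases \eqref{ample} is automatic.

For the conic, let $\ell_{ij}$ be the proper transform of the line through the $i$-th and $j$-th points. If $r=2$, then $R=\ell_{12}$ is $G$-invariant. Here $\rho(t)=1+t$ on $[0,\be]$ and $\rho(t)=1+2\be-t$ on $[\be,1+2\be]$. Hence
\begin{equation}\label{line}
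\sA(\ell_{12})-\sS(\ell_{12})=\frac2{3L^2}\big(1+3\be-3\be^2-3\be^3\big).
\end{equation}
This must be positive too, which means $\be<b'$. So the conditions in Theorem \ref{surfaces} are necessary.

\subsection{Sufficiency for $r\le3$}

The conic with $r=0$ is \cite[Theorem 1.5]{LS}. The diagonal with $r=0$ follows by pulling back to the double cover of $\PP^2$ branched along the conic, which doubles the angle.

Now let $r\ge2$, and let $\be$ lie in the stated open interval. We verify the hypothesis of Lemma \ref{group} (i). Our lower bounds for $\sA/\sS$ will be finitely many continuous functions of $\be$, each larger than $1$ on the whole interval. So they are uniform near any given angle.

Let $\Gamma\ne C$ be an irreducible curve with $\Gamma^2<0$. Then $-K_S.\Gamma=N.\Gamma+C.\Gamma>0$. So $\Gamma$ is a $(-1)$-curve, and $N.\Gamma+C.\Gamma=1$. Thus either $\Gamma=E_i$ and $L.\Gamma=\be$, or $\Gamma$ is disjoint from $C$ and $L.\Gamma=1$. The curves of the second kind are the $\ell_{ij}$ for the conic. For the diagonal they are the proper transforms of the rulings through the blown-up points.

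Call a point \emph{ordinary} if it lies neither on $C$ nor on a negative curve.

\begin{lemma}\label{ordinary}
If $r\ge2$, $\be$ is rational and $p$ is ordinary, then $\delta_p\ge2/(1+\be)$.
\end{lemma}

\begin{proof}
There are two conic bundles on $S$ whose fibers $F,F'$ satisfy $F.F'=1$ and $L.F=L.F'=1+\be$. For the diagonal they come from the two rulings. For the conic they come from the lines through the first and the second point.

The member $R\in|F|$ through $p$ is smooth, since $p$ is ordinary. Intersecting with $F'$ gives $\sT(R)\le1+\be$. By \eqref{slope}, $\rho$ is nonincreasing, so $\sS(R)\le(1+\be)/2$. Since $p$ does not lie on $Q_t$, we also have $\sS(R;p)\le\rho(0)/2=(1+\be)/2$. Now apply \eqref{AZ}.
\end{proof}

Let $r\in\{2,3\}$. The group $G$ has no fixed point on $\PP^1\times\PP^1$. View $\PP^2$ as the space of polynomials of degree at most $2$ in $z$, with $C_0$ the locus of squares. Its only fixed point is the polynomial $z$. This is not in the span of $1$ and $z^2$. Nor is it in the span of $(z-u)^2$ and $(z-v)^2$ for distinct cube roots of unity $u,v$, because $u^2\ne v^2$. So the fixed point is ordinary.

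The only invariant negative curve other than $C$ is $\ell_{12}$, for the conic with $r=2$. Hence an invariant prime divisor over $S$ is $C$, or is this curve $\ell_{12}$, or has a center that contains an ordinary point. We conclude by \eqref{futaki}, \eqref{line} and Lemma \ref{ordinary}.

\subsection{Sufficiency for the conic with $4\le r\le7$}

Here $G$ is trivial, and we bound $\delta_p$ at every point. Ordinary points are covered by Lemma \ref{ordinary}.

Let $p\in C$. We use \eqref{zariski}, with $a=4$ and $c\le0$. The integrand of $\sS(C;p)$ is at most $1$ for $s\ge0$, and at most $1-|s|$ for $s<0$. So $\sS(C;p)\le1-\int_{s<0}|s|\,d\mu<1$. By \eqref{futaki} and \eqref{AZ}, $\delta_p>1$.

Finally, let $p\notin C$ lie on a negative curve $R$. If $p$ lies on some $E_i$, we take $R=E_i$. We have $L.R\le1$, and $R$ meets at least two other curves among the $E_i$ and $\ell_{ij}$. Any two of these curves have intersection number at most $1$.

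We first show that $\sS(R)<1$. The lines through a suitable blown-up point give a nef class $F$ with $F.R=1$. So $\sT(R)\le L.F<2$. By \eqref{slope}, $\rho'\le1$ everywhere. For $t>1$, two curves $\Gamma,\Gamma'$ as above that meet $R$ are negative against $L-tR$, so they lie in $Q_t$. Hence
\[
\rho'(t)\le-(R+\Gamma+\Gamma')^2\le-1\qquad\text{for }t>1 .
\]
Thus $\rho(1+u)\le\rho(1)-u\le\rho(1-u)$ whenever $0<u<\sT(R)-1$. Since $\sT(R)<2$, this gives $\int(1-t)\,d\mu>0$, that is, $\sS(R)<1$.

Next we show that
\begin{equation}\label{half}
(Q_t.R)_p\le\tfrac12\,Q_t.R .
\end{equation}
The $(-1)$-curves in $Q_t$ are pairwise disjoint, by negative definiteness. So at most one component $\Gamma$ of $Q_t$ passes through $p$. If there is one, then by the choice of $R$ it is some $\ell_{ij}$. It is then disjoint from $C$, and hence from all other components of $Q_t$. From $P_t.\Gamma=0$ we see that its coefficient is $t-1$. Let $\Gamma'\ne\Gamma$ be another of the curves $E_i,\ell_{ij}$ that meets $R$. Since $P_t.\Gamma'\ge0$ and $L.\Gamma'\le1$, its coefficient is at least $t-1$. This proves \eqref{half}.

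By \eqref{half}, the integrand of $\sS(R;p)$ is at most $\frac12(L-tR).R\le\frac12(1+t)$. So $\sS(R;p)\le\frac12(1+\sS(R))<1$, and $\delta_p>1$ by \eqref{AZ}. This completes the proof of Theorem \ref{surfaces}. \qed

\section{Extremal examples}\label{sec:examples}

It remains to show that the constants in Theorems \ref{main} and \ref{vertical} are optimal. All coefficients in this section are rational.

\subsection{The case $d=n$}

Let $V\subset\PP^d$ be the Fermat hypersurface of degree $d$. For $d\ge2$ it is K\"ahler--Einstein \cite{Ti}, so by \cite[Theorem 5.1]{ZZ},
\begin{equation}\label{fermat}
\big(\PP^d,(1-1/d^2)V\big)\ \text{ is K-semistable.}
\end{equation}
This also holds for $d=1$, where the boundary is zero.

Take $d=n$. Interpolating with the K-polystable variety $\PP^n$ \cite[Proposition 2.13]{ADL}, we see that $(\PP^n,(1-\be)V)$ is K-polystable for $1/n^2<\be<1$. So it admits a KEE metric \cite{TW}. Since $-K_{\PP^n}-V$ is ample, the constant $1/n^2$ is optimal.

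\subsection{The case $d<n$}

Put $k=n-d$ and $e=2(k+1)$. Let $f(y)$ be a general form of degree $e$ on $\PP^d$, and let $H$ denote the hyperplane class and its pull-backs. Consider the split $\PP^{k+1}$-bundle over $\PP^d$ with fiber coordinates $z$, of class $\xi$, and $x_0,\dots,x_k$, of class $\xi+2H$. In it, let
\[
X=\{x_0^{k+1}+\dots+x_k^{k+1}=f(y)z^{k+1}\}.
\]
This is a manifold of dimension $n$. Let $D_1$ be the preimage of $V$, and let $D_2=\{z=0\}$. (If $k=1$, then $D_2$ has two disjoint components, and we give them the same angle.) The divisor $D=D_1+D_2$ is snc.

By adjunction, $-K_X=\xi+(d+1)H$, so $N=H$. Since $D_2$ is ample over $\PP^d$, the pair $(X,D)$ is ALF. The map $\eta$ is the projection to $\PP^d$, and $\eta(D_1)=V$. We construct KEE metrics on $(X,D)$ with $\be_1\to1/(nd)$.

\smallskip
\emph{The quotient.} Setting $u_i=x_i^{k+1}$ and $w=z^{k+1}$ gives a finite map from $X$ onto the $\PP^k$-bundle
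\[
P=\{u_0+\dots+u_k=f(y)w\}.
\]
It is branched, with order $k+1$, exactly along the divisors $U_i=\{u_i=0\}$ and $E=\{w=0\}$. We write $V$ also for its preimage in $P$. As $f$ is general, $\sum U_i+V+E$ is snc. We have $U_i\sim E+eH$ and $-K_P\sim E+k(E+eH)+(d+1)H$. The class $E+eH$ defines the contraction of $E$, which maps $P$ onto
\[
W=\{u_0+\dots+u_k=f(y)\}\subset\PP(1^{d+1},e^{k+1}).
\]
Put
\[
\Delta(c,b)=c\sum_{i=0}^kU_i+(1-b)V+\Big(1-\frac{1+db}e\Big)E .
\]
Then
\begin{equation}\label{class}
-K_P-\Delta(c,b)\sim_\QQ\Big(\frac{1+db}e+k-(k+1)c\Big)(E+eH).
\end{equation}
So $(P,\Delta(c,b))$ is the crepant pull-back of its image on $W$.

\smallskip
\emph{A semistable boundary.} We use the following result \cite[Proposition 2.11]{LiZ}. Let $(Y,\Delta)$ be a K-semistable log Fano pair of dimension $j-1$. Suppose that $-K_Y-\Delta\sim_\QQ\alpha A$, with $A$ ample and Cartier and $\alpha\le j$. Then the projective cone over $(Y,A)$ is K-semistable, when its boundary is the cone over $\Delta$ plus $1-\alpha/j$ times the divisor at infinity.

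Start from \eqref{fermat} and apply this $k$ times, with $A=\cO(e)$. In dimension $j-1$ the log anticanonical class is $\cO(j/d)$, so each new coefficient is $1-1/(de)$. Eliminating any one coordinate $u_l$ identifies $W$ with the iterated cone $\PP(1^{d+1},e^k)$. Hence each of the $k+1$ pairs
\[
\Big(W,\ \Big(1-\frac1{de}\Big)\sum_{i\ne l}U_i+\Big(1-\frac1{d^2}\Big)V\Big)
\]
is K-semistable. They have the same polarization, and $\sA$ is affine in the boundary. So their average is K-semistable. That is, $\delta(P,\Delta')\ge1$ for
\[
\Delta'=\Delta(c',1/d^2),\qquad (k+1)c'=k-\frac k{de}.
\]

\smallskip
\emph{Interpolation.} For small $\epsilon>0$ put
\[
\Delta''=\Delta(c'',\epsilon),\qquad (k+1)c''=k+\frac{1+d\epsilon}e .
\]
By \eqref{class}, $K_P+\Delta''\sim_\QQ0$. The boundary $\Delta''$ is snc with coefficients in $(0,1)$. So its log discrepancies satisfy $\sA''\ge\gamma\sA'$ for some $\gamma>0$, where primes refer to $\Delta''$ and $\Delta'$.

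Define $\theta\in(0,1)$ by $\theta k/d=(1-\theta)(1+d\epsilon)$. Then
\[
\Delta:=\theta\Delta'+(1-\theta)\Delta''=\Delta\Big(\frac k{k+1},b\Big),\qquad b=\frac\theta{d^2}+(1-\theta)\epsilon .
\]
For this pair $\sS=\theta\sS'$ and $\sA\ge(\theta+(1-\theta)\gamma)\sA'$. Hence $\delta(P,\Delta)>1$. As $\epsilon\to0$, we have $\theta\to d/n$ and $b\to1/(nd)$.

\smallskip
\emph{The metrics.} For small $\sigma>0$, the class $-K_P-\Delta-\sigma E$ is ample, by \eqref{class}. Replace $\Delta$ by $\Delta+\sigma E$. Raising the coefficient of $E$ to $1$ keeps the pair log canonical, so each log discrepancy is multiplied by at least $1-\sigma e/(1+db)$. Each $\sS$ is multiplied by at most
\[
\vol(-K_P-\Delta)/\vol(-K_P-\Delta-\sigma E).
\]
Both factors tend to $1$ as $\sigma\to0$. So $\delta(P,\Delta+\sigma E)>1$ for small $\sigma$, and this pair has a KE metric by Theorem \ref{DZ} (i). Its pull-back is a KEE metric on $(X,D)$ with
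\[
\be_1=b,\qquad \be_2=\frac{1+db}2-(k+1)\sigma\in(0,1).
\]
Since $b\to1/(nd)$, the constant in Theorem \ref{vertical} is optimal. \qed

\end{document}
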